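\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,cite}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\Delta S_{tot}}
\newcommand{\Sm}{\Delta S_{min}}

\begin{document}

\title{How far a multipurpose information engine can go\\ beyond the Carnot limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rana and Jayannavar found that an autonomous demon coupled to a tape and two heat baths can exceed the Carnot limit, and can combine any two of the roles of engine, refrigerator and eraser. We determine the best performance of all such machines that interact with $m$ neighbouring bits at a time. The demon, its time-independent rates and the tape speed are arbitrary. For every tape the efficiency obeys $\eta\le\eta_c+T_cG_m/|Q_h|$, where $G_m$ is fixed by an explicit recursion, and this bound is sharp for every $m$. The constant goes from $G_1\approx0.278$ to $\ln2$. For a given Markov tape and a given output bias, the least entropy production per bit is asymptotically $2\pi^2/m^2$. The coefficient does not depend on the tape, the bias or the temperatures. Cascades of separate demons that change the bias cannot do better than order $1/m$. On every correlated tape of this kind our machine can act as engine, refrigerator and eraser at once.
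\end{abstract}

{\small PACS: 05.40.Ca, 05.70.Ln, 89.70.Cf}

Keywords: Maxwell demon, information reservoir, entropy production, Carnot limit

\section{Introduction}

A memory of low entropy is a thermodynamic fuel \cite{lan61,ben82}. Mandal and Jarzynski gave a solvable model in which a demon uses this fuel without external control, by interacting with the bits of a passing tape one at a time \cite{man12}. Related machines refrigerate \cite{man13} or draw work from correlations between bits \cite{boy17a}. The second law bounds what they can deliver by the increase of the entropy rate of the tape \cite{boy16}.

Rana and Jayannavar (RJ) coupled the demon of \cite{man12} to two baths \cite{ran16}. Their simulations showed efficiencies and coefficients of performance above the Carnot values, and regions in which any two functions coexist. The second law does not say how large this excess can actually be. Boyd, Mandal and Crutchfield showed that single-bit demons fall short of the second-law bound, and suggested placing many of them in series \cite{boy17b}. Stopnitzky et al.\ found numerically that continuous-time dynamics with fixed rates lowers the yield from an alternating tape drastically \cite{sto18}. Chen, Chen and Ma bounded the dissipation of the refrigerator of \cite{man13} by relative entropies \cite{che26}. Most recently Merhav proved that cascades of autonomous demons reach the entropic limit, even for individual sequences, when the number of stages and the number of bits per stage are unrestricted \cite{mer26}.

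In this paper we fix the number $m$ of bits under the head of the machine and optimize over everything else. We obtain the exact maximum excess over the Carnot limit for every $m$ (Section~\ref{any}). For a given Markov tape we prove matching upper and lower bounds on the least dissipation, $2\pi^2/m^2$ per bit to leading order (Section~\ref{markov}). This is a quadratic improvement over every cascade that changes the bias using the same number of bits. The three-state demon of RJ attains these limits if its load is allowed to depend on the bits under the head.

The closest precedent for the inverse-square law is in a different problem. Lipka-Bartosik and Perarnau-Llobet erased one qubit, with an externally driven unitary and an interacting bath of $n$ qubits, at a dissipation $2\pi^2/n^2$ \cite{lip24}. They compared this with a lower bound of the same order but with a smaller constant \cite{ree14}. The level degeneracies and the sine-squared weights of their bath both have counterparts in our machines. Here there is no driving during the interaction, the tape may be correlated, and the constant is proved optimal.

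\section{The Model}

A tape moves one cell to the right after every interval $\tau$. We number its cells in the frame of the machine. The cells $i\le0$ are still to come, the cells $1,\dots,m$ lie under the head, and cell $m$ is the next to leave. The bits $x_i\in\{0,1\}$ carry no energy. The demon has finitely many states $d$, with energies $E_d$, and the machine is initially independent of the incoming tape.

Between shifts, $z=(d,x_1,\dots,x_m)$ performs a Markov jump process with time-independent rates. Each transition exchanges heat with one bath, at temperature $T_h$ or $T_c<T_h$, and delivers some work $w$ to a load. Its reverse delivers $-w$. With $k_B=1$,
\begin{equation}
 \frac{R^\nu_{z\to z'}}{R^\nu_{z'\to z}}=e^{-(E_{d'}-E_d+w)/T_\nu},\qquad \nu=h,c.
 \label{ldb}
\end{equation}
Nothing else is assumed. In particular the network may contain driven cycles. The RJ model has $m=1$.

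As in \cite{ran16}, $W$ is the work done on the machine and $Q_h$, $Q_c$ are the heats given to the baths. All are long-time averages per bit, so $W=Q_h+Q_c$. If the averages do not converge we take any limit point. We write $p$ and $q$ for the distributions of one incoming and one outgoing bit, and $\phi=q(1)-p(1)$. A triple $(Q_h,Q_c,q)$ is called \emph{attainable} if it is a limit of values produced by machines with the given $m$.

Define the \emph{gain}
\begin{equation}
 G=-\Delta S_B=-\frac{Q_h}{T_h}-\frac{Q_c}{T_c}.
\end{equation}
For $Q_h<0$ the efficiency, and for $W>0$ the coefficient of performance, are
\begin{equation}
 \eta=\frac{W}{Q_h}=\eta_c+\frac{T_cG}{|Q_h|},\qquad
 \sigma=-\frac{Q_c}{W}=\sigma_c\Big(1+\frac{T_hG}{W}\Big),
 \label{eta}
\end{equation}
where $\eta_c=1-T_c/T_h$ and $\sigma_c=T_c/(T_h-T_c)$. Thus $G$ measures the excess over the Carnot limit. With a single bath at temperature $T$, the extracted work is $TG$.

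\paragraph{A bound for one interval.}
Let $H$ denote Shannon entropy and $D$ relative entropy. If $z$ starts from any distribution $\rho_0$ and has distribution $\rho_t$ at time $t$, the gain of that interval satisfies
\begin{equation}
 G\le H(\rho_\tau)-H(\rho_0)-D(\rho_0\|\rho_\tau)=\sum_z[\rho_0(z)-\rho_\tau(z)]\ln\rho_\tau(z).
 \label{relax}
\end{equation}
This is the relaxation inequality of Shiraishi and Saito \cite{shi19}. We include a proof to show that it needs only Eq.~(\ref{ldb}), and not global detailed balance.

The entropy produced up to time $t$ is $\Sigma_t=\Delta S_B(t)+H(\rho_t)-H(\rho_0)$. By Eq.~(\ref{ldb}) it equals the relative entropy between two ensembles of trajectories on $[0,t]$, with the bath recorded at each jump \cite{sei12}. The first is the actual ensemble. The second is obtained by starting the same dynamics from $\rho_t$ and reading each trajectory backwards. Since the rates are constant, the initial point in the second ensemble has distribution $\rho_{2t}$. Keeping only this point gives $\Sigma_t\ge D(\rho_0\|\rho_{2t})$. As $\Sigma_t$ is non-decreasing, $\Sigma_\tau\ge\Sigma_{\tau/2}\ge D(\rho_0\|\rho_\tau)$, which is Eq.~(\ref{relax}).

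The proof still applies if $z$ includes finitely many cells outside the head, which stay frozen. The heat and $\rho_\tau$ are linear in $\rho_0$, so Eq.~(\ref{relax}) also holds for the long-time averaged distributions. For these, the distribution at the start of an interval is the shift of the distribution at its end.

\paragraph{A family of machines.}
Split the head into $\ell\ge0$ read-only cells $y=(x_1,\dots,x_\ell)$ and the writable cells $v=(x_{\ell+1},\dots,x_m)$. Choose a strictly positive conditional distribution $\Pi(v|y)$. Take the RJ demon, whose states A, B, C have energies $2E_1,E_1,0$; we allow either sign of $E_1$. The cold bath drives A$\leftrightarrow$B and B$\leftrightarrow$C. The hot bath drives $({\rm C},v)\leftrightarrow({\rm A},v')$ whenever $v'$ is obtained from $v$ by changing one 0 into 1. In the direction C$\to$A the load receives
\begin{equation}
 w=2E_1\Big(\frac{T_h}{T_c}-1\Big)+T_h\ln\frac{\Pi(v|y)}{\Pi(v'|y)}.
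 \label{load}
\end{equation}
For each $y$ this network is connected, and by Eq.~(\ref{ldb}) it is in detailed balance with $e^{-E_d/T_c}\Pi(v|y)$. The bath entropy along a trajectory is therefore the change in the logarithm of this weight. The part containing $E_d$ averages to zero. Also, the demon makes $\phi$ net turns per bit, and each gives $2E_1$ to the cold bath. Hence
\begin{equation}
 G=\la\ln\Pi(v|y)\ra_{\rm start}-\la\ln\Pi(v|y)\ra_{\rm end},\qquad Q_c=2E_1\phi.
 \label{family}
\end{equation}
As $\tau\to\infty$, each interval ends with a fresh sample $v$ from $\Pi(\cdot|y)$. In this limit $G$ and $q$ do not depend on $E_1$. If $\phi\ne0$, we can then use $E_1$ to give $Q_c$ any value.

We may also run a second three-state loop, not coupled to the tape, beside any machine. Its energies and load can be chosen so that one turn releases any prescribed pair of heats. If that pair increases the bath entropy, the loop turns forward, and its rates can be scaled to give one turn per interval. So for a given tape and a given $q$, the attainable pairs $(Q_h,Q_c)$ form a half-plane $G\le{\rm const}$. It remains to find the constant.

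\section{Single-bit head with independent bits}

We first locate the RJ model within this class. Let $m=1$ and let the incoming bits be independent. The demon has the same distribution at the start and at the end of an interval, and at the start it is independent of the bit. Therefore $H(\rho_\tau)-H(\rho_0)\le H(q)-H(p)$ and $D(\rho_0\|\rho_\tau)\ge D(p\|q)$. Eq.~(\ref{relax}) gives
\begin{equation}
 G\le H(q)-H(p)-D(p\|q)=\phi\ln\frac{q(0)}{q(1)}.
 \label{one}
\end{equation}
This is the lower bound on dissipation found for a particular model in \cite{che26}, now valid for every demon. That memory does not help with independent bits was shown for one bath in \cite{boy17b}.

The RJ model is the machine (\ref{load}) with $m=1$ and $\ell=0$. With $\Pi=q$ and $\tau\to\infty$, Eq.~(\ref{family}) gives equality in Eq.~(\ref{one}). No single-bit machine can improve on it for these tapes, and all of them lose at least $D(p\|q)$ per bit. To do better the head must be wider.

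\section{Many-bit head with an arbitrary tape}\label{any}

Define the map
\begin{equation}
 F_\eps(t)=\eps+e^t-1,
\end{equation}
and write $F_\eps^k$ for its $k$-th iterate. Let $\eps_m$ be the root in $(0,\ln2)$ of
\begin{equation}
 F_\eps^{\,m-1}(\eps-1)=\ln(2\ln2-2\eps).
 \label{root}
\end{equation}
The root exists and is unique, because the left side increases from a negative value while the right side decreases from a positive value to $-\infty$. Our first result is that, for every machine, every $\tau$ and every tape,
\begin{equation}
 \boxed{\;G\le G_m:=\ln2-\eps_m,\;}
 \label{main1}
\end{equation}
and that $G_m$ is attainable with a blank tape (all bits 0). The tape in Eq.~(\ref{main1}) may be correlated or non-stationary.

\paragraph{Reduction to a blank tape.}
Fix $d$, and let $r(x)$ be the distribution of $x=(x_1,\dots,x_m)$ at the end of an interval, given $d$. The shift leaves $d$ unchanged and replaces $x$ by $(b,x_1,\dots,x_{m-1})$, where $b$ is the new bit. Let $\theta(x)$ be whichever of these two strings has the larger value of $r$. By Eq.~(\ref{relax}), $G$ is at most the average over $d$ of
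\begin{equation}
 \sum_x r(x)\ln\frac{r(\theta(x))}{r(x)}.
 \label{theta}
\end{equation}
Order the values of $r$ as $r_0\ge r_1\ge\dots\ge r_{2^m-1}$. Every string has at most two preimages under $\theta$. So if the numbers $r(\theta(x))$ are also listed in decreasing order, entry $i$ is at most $r_{\lfloor i/2\rfloor}$. By the rearrangement inequality, the sum (\ref{theta}) is at most $\sum_ir_i\ln(r_{\lfloor i/2\rfloor}/r_i)$.

Now write the index $i$ in binary, with $x_1$ as the leading digit. Then $i\mapsto\lfloor i/2\rfloor$ is the shift $Sx=(0,x_1,\dots,x_{m-1})$ of a blank tape. It is therefore enough to bound
\begin{equation}
 \Gamma(r)=\sum_xr(x)\ln\frac{r(Sx)}{r(x)}
\end{equation}
over all distributions $r$. Conversely, by Eq.~(\ref{family}), $\Gamma(\Pi)$ is the gain of our machine with $\ell=0$ on a blank tape as $\tau\to\infty$.

\paragraph{The maximum of $\Gamma$.}
Put
\begin{equation}
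 \lambda_0=0,\qquad \lambda_k=\exp(2\lambda_{k-1}-1-G_m),\qquad k=1,\dots,m.
 \label{lambda}
\end{equation}
The numbers $t_k=\ln2\lambda_k$ obey $t_1=\eps_m-1$ and $t_k=F_{\eps_m}(t_{k-1})$. Eq.~(\ref{root}) thus says that $\lambda_m=G_m$.

Set $\lambda(x)=\lambda_k$ if the leftmost 1 of $x$ is in cell $k$, and $\lambda(x)=1$ for the blank string. Applying $\ln u\le\lambda u-1-\ln\lambda$ to each term of $\Gamma$ gives
\begin{equation}
 \Gamma(r)\le\sum_xr(x)\Big[\sum_{x':\,Sx'=x}\lambda(x')-1-\ln\lambda(x)\Big].
 \label{dual}
\end{equation}
Suppose the leftmost 1 of $x$ is in cell $k$. If $k=1$, then $x$ has no preimage. If $k\ge2$, it has two, each with its leftmost 1 in cell $k-1$. In both cases the bracket is $2\lambda_{k-1}-1-\ln\lambda_k=G_m$. The preimages of the blank string are itself and $0\cdots01$, so its bracket is $\lambda_m=G_m$. This proves Eq.~(\ref{main1}).

Equality holds in Eq.~(\ref{dual}) when $r(x)=\lambda(x)r(Sx)$ for all $x$. The optimal machine therefore has
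\begin{equation}
 \Pi(x)=\Pi(0\cdots0)\,\lambda_k\lambda_{k+1}\cdots\lambda_m,
\end{equation}
where $k$ is the position of the leftmost 1. The first values are $G_1\approx0.278$, which solves $Ge^G=1/e$, then $G_2\approx0.402$ and $G_3\approx0.473$.

\paragraph{Wide heads.}
For small $\eps$ the orbit of $F_\eps$ passes slowly through a bottleneck at $t=0$. Suppose that $F_\eps^{\,n}(a)=b$, where $a$ and $b$ stay in fixed compact subsets of $(-\infty,0)$ and $(0,\infty)$. We claim that, as $n\to\infty$,
\begin{equation}
 \eps=\frac{2\pi^2}{n^2}\Big[1+O\Big(\frac{\ln n}{n}\Big)\Big].
 \label{passage}
\end{equation}
The step from $t$ has length $\Delta(t)=\eps+e^t-1-t\ge\eps$, so $\eps\to0$. All but $O(1)$ of the steps lie inside $[-\frac14,\frac14]$, and these cover that interval except for end pieces bounded away from 0.

For $s$ in such a step, $|\Delta(s)-\Delta(t)|\le\Delta(t)\max|e^{s'}-1|$, with the maximum taken over $s'$ in the step. This first gives $|\Delta(s)-\Delta(t)|\le0.3\,\Delta(t)$. It follows that $|s'|\le|s|+\Delta(t)=O(|s|+\eps)$, and hence $\Delta(s)/\Delta(t)=1+O(|s|+\eps)$. Also $(\eps+s^2/2)/\Delta(s)=1+O(|s|)$. The integral of $ds/\Delta(t)$ over each step is 1, so
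\begin{equation}
 n=\int_{-1/4}^{1/4}\frac{1+O(|s|+\eps)}{\eps+s^2/2}\,ds+O(1)=\pi\sqrt{\frac2\eps}+O\Big(\ln\frac1\eps\Big),
\end{equation}
which is equivalent to Eq.~(\ref{passage}).

In Eq.~(\ref{root}) we have $(m-1)\eps_m\le1+\ln(2\ln2)$, so the endpoints tend to $-1$ and $\ln(2\ln2)>0$. Consequently
\begin{equation}
 G_m=\ln2-\frac{2\pi^2}{m^2}+O\Big(\frac{\ln m}{m^3}\Big).
\end{equation}

\section{Many-bit head with a given Markov tape}\label{markov}

Now fix the input. Let it be a stationary Markov chain of finite order $\ell$, irreducible on the $\ell$-letter words that occur, with entropy rate $\bar H$. Independent bits ($\ell=0$) and periodic tapes are included. Fix also $q$, with $0<q(1)<1$. We exclude only the trivial case in which the input already consists of independent bits with distribution $q$. Put
\begin{equation}
 \St=H(q)-\bar H+\Delta S_B .
\end{equation}
For independent bits this is the total entropy production of \cite{ran16}. In general it is the distance from the best bound that the second law gives for this $q$. Let $\Sm(m)$ be its least attainable value. Our second result is
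\begin{equation}
 \boxed{\;\Sm(m)=\frac{2\pi^2}{m^2}\Big[1+O\Big(\frac{\ln m}{m}\Big)\Big].\;}
 \label{main2}
\end{equation}
The tape and $q$ enter only through the error term.

We first remove the demon from the problem. Take $K\ge\max(\ell,1)$. Let $\mu$ be the distribution of $(x_{1-K},\dots,x_m)$ at the end of an interval, and let $\mu^+$ be that of $(x_{-K},\dots,x_{m-1})$. Then $\mu^+$ is also the distribution of the cells $1-K,\dots,m$ at the start of an interval. Apply Eq.~(\ref{relax}) to the demon together with these cells. With $X=(x_{1-K},\dots,x_{m-1})$,
\begin{equation}
 H(\rho_\tau)-H(\rho_0)=H(x_m|d,X)-H(x_{-K}|d,X)\le H(x_m|X)-\bar H.
\end{equation}
Here $H(x_{-K}|d,X)=\bar H$, because $X$ contains the $\ell$ unread cells that determine the statistics of $x_{-K}$. Since $D(\rho_0\|\rho_\tau)\ge D(\mu^+\|\mu)$, we obtain
\begin{equation}
 \St\ge I+D(\mu^+\|\mu),\qquad I=H(q)-H(x_m|X).
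 \label{key}
\end{equation}
The term $I$ is the mutual information that the outgoing bit carries away, a form of the modularity cost of \cite{boy18}.

The distribution $\mu^+$ is a fixed linear function of $\mu$, so the right side of Eq.~(\ref{key}) is lower semicontinuous in $\mu$. By compactness, every attainable point satisfies Eq.~(\ref{key}) for some $\mu$ in which the cells $i\le0$ have the input statistics and $x_m$ has distribution $q$.

For our machines with $\ell$ read-only cells and $\tau\to\infty$, Eq.~(\ref{key}) is an equality. Indeed, $\mu$ is then $\Pi(v|y)$ times the input distribution of the cells $i\le\ell$. The latter factor is the same in $\mu^+$, so Eq.~(\ref{family}) reads $G=\sum(\mu^+-\mu)\ln\mu=H(x_m|X)-\bar H-D(\mu^+\|\mu)$.

\subsection{A machine that reaches the limit}

We let the head hold a front between unprocessed and processed bits, and make the position of the front very uncertain. A shift then hardly changes the distribution.

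Put $n=m-\ell\ge2$. For $j=1,\dots,n+1$, let $M_j$ be the distribution in which the cells $i<\ell+j$ follow the input process, while the remaining cells are independent with distribution $q$. Choose
\begin{equation}
 \mu=\sum_{j=1}^n\psi_j^2M_j,\qquad \psi_j=\sqrt{\frac2{n+1}}\,\sin\frac{\pi j}{n+1}.
 \label{front}
\end{equation}
Under $\mu$ the cells $i\le\ell$ have the input statistics. By the Markov property, $v$ depends on them only through $y$. This defines $\Pi(v|y)$, which is positive because of the term $j=1$; for words $y$ that never occur, any positive choice will do. The last cell is independent of all the others and has distribution $q$, so $I=0$.

A shift turns $M_j$ into $M_{j+1}$, so $\mu^+=\sum_{j=1}^n\psi_j^2M_{j+1}$. To bound $D(\mu^+\|\mu)$ we use the log-sum inequality \cite{cov06} with the following pairing. For $j\le n-2$, the term $\psi_j^2M_{j+1}$ of $\mu^+$ is paired with the term $\psi_{j+1}^2M_{j+1}$ of $\mu$. Each of the last two terms of $\mu^+$ is paired with $\frac12\psi_n^2M_n$. The term $\psi_1^2M_1$ of $\mu$ is dropped, which can only raise the bound. Since $M_{n+1}\le M_n/q_{min}$, where $q_{min}=\min_bq(b)$,
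\begin{equation}
 D(\mu^+\|\mu)\le\sum_{j=1}^{n-1}\psi_j^2\ln\frac{\psi_j^2}{\psi_{j+1}^2}+(\psi_{n-1}^2+\psi_n^2)\ln2+\psi_n^2\ln\frac1{q_{min}}.
\end{equation}
The last two terms are $O(n^{-3})$. The ratios $u=\psi_j/\psi_{j+1}$ lie in $[\frac12,2]$, where $u^2\ln u^2=(u^2-1)+2(u-1)^2+O(|u-1|^3)$. The sum therefore equals
\begin{equation}
 \psi_1^2-\psi_n^2+2\sum_{j=1}^{n-1}(\psi_{j+1}-\psi_j)^2+O\Big(\sum_{j=1}^{n-1}\frac{|\psi_{j+1}-\psi_j|^3}{\psi_{j+1}}\Big).
\end{equation}
Here $\psi_1=\psi_n$. The sum of squares is at most $2-2\cos[\pi/(n+1)]\le\pi^2/(n+1)^2$. The remainder is $O(n^{-3}\ln n)$, because the differences are $O(n^{-3/2})$ while $\psi_j$ is at least a constant times $n^{-3/2}\min(j,n+1-j)$. Thus
\begin{equation}
 \Sm(m)\le\frac{2\pi^2}{(m-\ell+1)^2}+O\Big(\frac{\ln m}{m^3}\Big).
 \label{upper}
\end{equation}

\subsection{No machine does better}

We now show that every machine contains such a front, and that it is confined to about $m$ cells.

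\paragraph{Recognizing processed tape.}
Let $P_K$ be the distribution of $K$ consecutive input bits, and $q^K$ that of $K$ independent bits with distribution $q$. Let $\mathcal T$ be the set of blocks with $q^K\ge P_K$. Then
\begin{equation}
 \beta:=P_K(\mathcal T)+q^K(\mathcal T^c)=\sum\min(P_K,q^K)\le\sum\sqrt{P_K\,q^K}.
\end{equation}
Replace each transition probability $P(b|y)$ of the input by $\sqrt{P(b|y)q(b)}$. The last sum is at most the sum of the entries of the $(K-\ell)$-th power of the resulting matrix. This matrix is irreducible. By the Cauchy--Schwarz inequality its row sums are at most 1, and at least one is smaller, since $P(\cdot|y)\ne q$ for some $y$. Its spectral radius is therefore below 1, and we can choose $K=O(\ln m)$ with $\beta\le m^{-3}$.

\paragraph{The position of the front.}
Let $\xi_1,\dots,\xi_K$ be additional independent bits with distribution $q$. Form three strings, each indexed from $1-K$ to $m+K-1$:
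\begin{align}
 U^+&=(x_{-K},\dots,x_{m-1},\xi_1,\dots,\xi_{K-1}),\nonumber\\
 U&=(x_{1-K},\dots,x_m,\xi_2,\dots,\xi_K),\\
 U^-&=(x_{1-K},\dots,x_{m-1},\xi_1,\dots,\xi_K).\nonumber
\end{align}
Their distributions satisfy $D(U^+\|U)=D(\mu^+\|\mu)$ and $D(U\|U^-)=I$.

For a string, define the front as the smallest $j\in\{0,\dots,m+K-1\}$ such that the block of length $K$ ending at $j$ belongs to $\mathcal T$. If there is none, the front is $m+K$. Call the three fronts $J^+$, $J$ and $J^-$. They have two properties.
\begin{itemize}
\item[(a)] $U$ and $U^-$ agree below index $m$. So $J<m$ if and only if $J^-<m$, and then $J=J^-$.
\item[(b)] $U^+$ is $U^-$ moved by one cell. So $J^-<m+K$ and $J^+=J^-+1$, provided that $(x_{-K},\dots,x_{-1})\notin\mathcal T$ and $(\xi_1,\dots,\xi_K)\in\mathcal T$. This event has probability at least $1-\beta$.
\end{itemize}

\paragraph{The cost of moving it.}
Choose $\eps>0$ with $F_\eps^{\,m+2K}(-1)=1$. For $0\le j\le m+K$ define
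\begin{equation}
 f_j=\begin{cases}F_\eps^{\,j}(-1),&j<m,\\ F_\eps^{\,2j-m}(-1),&j\ge m,\end{cases}
 \qquad
 \chi_j=\begin{cases}e^{f_j}-1,&j<m,\\ \exp(e^{f_j}-1)-1,&j\ge m.\end{cases}
\end{equation}
The orbit is increasing, so $|f_j|\le1$. For $j<m$ we have $f_{j+1}=F_\eps(f_j)$, and for $j\ge m$ we have $f_{j+1}=F_\eps(F_\eps(f_j))$. In both cases
\begin{equation}
 f_{j+1}-\chi_j\ge\eps,\qquad 0\le j<m+K.
 \label{step}
\end{equation}

For any distributions $\alpha,\alpha'$ and any bounded function $f$,
\begin{equation}
 D(\alpha\|\alpha')\ge\la f\ra_\alpha-\la e^f-1\ra_{\alpha'},
\end{equation}
as follows by summing $a\ln(a/a')\ge af+a-a'e^f$. We apply this to $D(U^+\|U)$ with the function $f_j$ of the front. We apply it to $D(U\|U^-)$ with the function $g_j$, equal to $e^{f_j}-1$ for $j\ge m$ and to 0 otherwise. Adding the two bounds and using Eq.~(\ref{key}),
\begin{equation}
 \St\ge\la f_{J^+}\ra-\la e^{f_J}-1-g_J\ra-\la e^{g_{J^-}}-1\ra=\la f_{J^+}-\chi_{J^-}\ra.
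\end{equation}
The equality follows from (a), since the middle term vanishes for $J\ge m$.

On the event in (b), the quantity being averaged is at least $\eps$, by Eq.~(\ref{step}). Elsewhere it is at least $-e^{e-1}>-6$. Using Eq.~(\ref{passage}) with $n=m+2K$,
\begin{equation}
 \St\ge(1-\beta)\eps-6\beta=\frac{2\pi^2}{m^2}\Big[1+O\Big(\frac{\ln m}{m}\Big)\Big].
\end{equation}
This bound does not depend on the demon, the rates or $\tau$. Together with Eq.~(\ref{upper}) it proves Eq.~(\ref{main2}).

\subsection{Discussions}

\paragraph{Beyond the Carnot limit.}
Eqs.~(\ref{eta}) and (\ref{main1}) give
\begin{equation}
 \eta\le\eta_c+\frac{T_cG_m}{|Q_h|},\qquad \sigma\le\sigma_c\Big(1+\frac{T_hG_m}{W}\Big).
\end{equation}
Both bounds are attainable for every $Q_h<0$ and every $W>0$, respectively, by tuning $E_1$. At a given heat intake, a two-bit head exceeds $\eta_c$ by about $44\%$ more than any choice of parameters in the RJ model. For wide heads the excess approaches $\ln2/G_1\approx2.49$ times the best RJ value. For a given Markov tape and a given $q$, the attainable heats are exactly those with
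\begin{equation}
 \frac{Q_h}{T_h}+\frac{Q_c}{T_c}\ge\bar H-H(q)+\Sm(m).
\end{equation}

\paragraph{Three functions at once.}
In the terms of \cite{ran16}, the machine is an engine if $W<0$, a refrigerator if $Q_c<0$, and an eraser if $H(q)<H(p)$. Since
\begin{equation}
 T_hG=-W-Q_c\Big(\frac{T_h}{T_c}-1\Big),
 \label{three}
\end{equation}
the first two together require $G>0$. For independent bits Eq.~(\ref{key}) gives $G\le H(q)-H(p)$, so no machine performs all three.

Every correlated Markov tape has $\bar H<H(p)$. Choose $q$ with $\bar H<H(q)<H(p)$, which forces $\phi\ne0$. By Eq.~(\ref{upper}), the machine (\ref{front}) has $G>0$ for large $m$. Choose $E_1$ so that $Q_c$ is negative and small; then $W<0$ by Eq.~(\ref{three}). These inequalities are strict and persist at large finite $\tau$. Hence the three functions can be combined if and only if the tape is correlated. Erasure here refers to the single-bit entropy, and the correlations pay for it. Chapman and Miyake used correlations in this way to combine refrigeration with erasure in a quantum demon \cite{cha15}.

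\paragraph{Comparison with cascades.}
Consider $L$ stages in series, as in \cite{mer26}. Each has its own finite demon, obeys Eq.~(\ref{ldb}), and processes non-overlapping segments of $s$ cells. The cascade thus holds $m=Ls$ bits at a time.

Feed in $N$ segments, and apply Eq.~(\ref{relax}) to each interval of stage $k$, with the other segments as frozen variables. By Pinsker's inequality \cite{cov06}, $D(\rho_0\|\rho_\tau)$ is at least twice the square of the mean change in the fraction of 1's in the current segment. On summing over the intervals the entropies telescope. By convexity, the total gain of the stage is at most
\[
 H(\text{its output})-H(\text{its input})-2N\phi_k^2+O(1).
\]
Here $\phi_k$ is the overall change it makes in the fraction of 1's, and the last term is the logarithm of its number of states.

Now sum over the stages. The final output has entropy at most $NsH(q)$, the input has entropy at least $Ns\bar H$, and $\sum_k\phi_k^2\ge\phi^2/L$. Dividing by $Ns$ and letting $N\to\infty$,
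\begin{equation}
 \St\ge\frac{2\phi^2}{m}\qquad\text{for every cascade.}
\end{equation}
For $\phi\ne0$, reaching $\St\le\delta$ therefore takes at least $2\phi^2/\delta$ bits in a cascade, but only about $\pi\sqrt{2/\delta}$ bits under a single head.

\paragraph{The alternating tape.}
For the tape $0101\cdots$, the best passive single-bit design found by the numerical search in \cite{sto18} has a gain of about $0.0146$. Keep cell 1 read-only and use the variables $x_i+x_1+i-1$ modulo 2, for $i=2,\dots,m$. Under a shift these behave exactly like a blank tape under a head of $m-1$ cells. The optimal gain therefore lies between $G_{m-1}$ and $G_m$, and two cells already give at least $0.278$.

\paragraph{Scope.}
The optimal machines need a load that depends on the whole head, and they reach their limits as $\tau\to\infty$. We have not bounded their relaxation time when bits flip one at a time. If jumps of several bits are allowed, one can instead use a one-state demon and one bath, with rates $\gamma\Pi(v'|y)$ for $v\to v'$. An interval then ends with a fresh sample except with probability $e^{-\gamma\tau}$. For the choice (\ref{front}) we have $|\ln\Pi|=O(m)$, so $\gamma\tau=4\ln m$ changes $\St$ by only $O(m^{-3})$.

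Our bounds concern continuous-time dynamics with fixed rates. They do not apply to general discrete-time updates, for which a single-bit gain of $1/e>G_1$ is possible \cite{boy17a}.

\section{Conclusion}

We have found the best performance of autonomous tape-driven machines with two heat baths and a head of $m$ bits. The largest excess over the Carnot limit is given exactly by Eq.~(\ref{root}). For any Markov tape and any nontrivial choice of output bias, the least dissipation is asymptotically $2\pi^2/m^2$ per bit. A three-state demon with a suitable load reaches these limits, and additional memory or driven internal cycles cannot improve on them. On a correlated tape the same demon can be an engine, a refrigerator and an eraser together. The optimum under a limit on the rates, or on the range of the interactions inside the head, remains open.

\begin{thebibliography}{99}
\bibitem{lan61} Landauer R, Irreversibility and heat generation in the computing process, 1961 IBM J. Res. Dev. {\bf 5}, 183.
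\bibitem{ben82} Bennett C H, The thermodynamics of computation -- a review, 1982 Int. J. Theor. Phys. {\bf 21}, 905.
\bibitem{man12} Mandal D and Jarzynski C, Work and information processing in a solvable model of Maxwell's demon, 2012 Proc. Natl. Acad. Sci. USA {\bf 109}, 11641.
\bibitem{man13} Mandal D, Quan H T and Jarzynski C, Maxwell's refrigerator: an exactly solvable model, 2013 Phys. Rev. Lett. {\bf 111}, 030602.
\bibitem{boy17a} Boyd A B, Mandal D and Crutchfield J P, Correlation-powered information engines and the thermodynamics of self-correction, 2017 Phys. Rev. E {\bf 95}, 012152.
\bibitem{boy16} Boyd A B, Mandal D and Crutchfield J P, Identifying functional thermodynamics in autonomous Maxwellian ratchets, arXiv:1507.01537.
\bibitem{ran16} Rana S and Jayannavar A M, A multipurpose information engine that can go beyond the Carnot limit, arXiv:1603.01129.
\bibitem{boy17b} Boyd A B, Mandal D and Crutchfield J P, Leveraging environmental correlations: the thermodynamics of requisite variety, arXiv:1609.05353.
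\bibitem{sto18} Stopnitzky E, Still S, Ouldridge T E and Altenberg L, Physical limitations of work extraction from temporal correlations, arXiv:1808.06908.
\bibitem{che26} Chen W, Chen M and Ma Y-H, Finite-time thermodynamics of an autonomous information machine, arXiv:2604.15953.
\bibitem{mer26} Merhav N, Universal work extraction from individual sequences by finite-state information engines, arXiv:2611.33984.
\bibitem{lip24} Lipka-Bartosik P and Perarnau-Llobet M, Minimizing dissipation via interacting environments: quadratic convergence to Landauer bound, arXiv:2411.00944.
\bibitem{ree14} Reeb D and Wolf M M, An improved Landauer principle with finite-size corrections, 2014 New J. Phys. {\bf 16}, 103011.
\bibitem{shi19} Shiraishi N and Saito K, Information-theoretical bound of the irreversibility in thermal relaxation processes, 2019 Phys. Rev. Lett. {\bf 123}, 110603.
\bibitem{sei12} Seifert U, Stochastic thermodynamics, fluctuation theorems and molecular machines, 2012 Rep. Prog. Phys. {\bf 75}, 126001.
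\bibitem{boy18} Boyd A B, Mandal D and Crutchfield J P, Above and beyond the Landauer bound: thermodynamics of modularity, arXiv:1708.03030.
\bibitem{cov06} Cover T M and Thomas J A, Elements of Information Theory, 2nd edition, 2006 Wiley, Hoboken.
\bibitem{cha15} Chapman A and Miyake A, How an autonomous quantum Maxwell demon can harness correlated information, arXiv:1506.09207.
\end{thebibliography}

\end{document}
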